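\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,natbib,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{When Does Persuasion Meet Delegation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Persuasion and delegation are known to be equivalent if mechanisms are required to be monotone, or if payoffs are linear. We find all payoffs for which the two problems are equivalent with no restriction on mechanisms. The class is strictly larger than the linear one. It shrinks to the linear class when equivalence is required for every prior.

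\bigskip
\noindent\emph{JEL Classification:} D82, D83
\end{abstract}

\maketitle

\section{Introduction}

A principal who cannot use transfers can still control what an agent knows, as in the persuasion problem of \citet{KG}, or what he may do, as in the delegation problem of \citet{H}. \citet{KZ19} discovered that the two instruments lead to the same optimization problem once states and decisions are interchanged. Their theorem matches deterministic delegation with monotone partitional persuasion. It leaves out lotteries over decisions on one side, and all other signals on the other.

The theorem has since been extended in two directions. For general payoffs, \citet{KZ25} prove equivalence on the set of \emph{monotone} stochastic mechanisms. For \emph{linear} payoffs, \citet{KMS} and \citet{KZ25} prove equivalence without monotonicity, and \citet{AU} add richer outside options and informativeness constraints. Neither direction covers nonlinear payoffs together with unrestricted mechanisms. This case matters, because optimal signals under nonlinear payoffs are often not monotone \citep{GS,KCW}.

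This paper settles the remaining case. Under the assumptions of the original theorem, we give a necessary and sufficient condition for persuasion and delegation to generate the same interim payoffs on the set of all stochastic mechanisms. We call the condition \emph{essential linearity}. The agent's marginal payoff must be linear at the decisions that he prefers to both extreme decisions. Elsewhere it may bend, in a prescribed direction and subject to one constraint that links low and high types. The principal's marginal payoff must be a combination of the agent's marginal payoff and its derivative in the type.

The result extends the equivalence to a class of nonlinear problems, and it shows that no further extension is possible. Outside this class, there are welfare weights under which persuasion does strictly better than every stochastic delegation mechanism.

We then let the priors vary. Equivalence holds for every prior if and only if payoffs are linear. For a biased principal, the same is true if only ex-ante payoffs are compared. In the standard setting in which she prefers higher decisions, it is true even if only her optimal values are compared. Finally, we exhibit a persuasion problem that no delegation problem reproduces, however the primitives are transformed.

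To see why linearity appears, represent both problems by menus of binary tests, where a lottery over decisions is a mixture of cutoff tests. Fix the rent of one type. Exactly two cutoffs give him this rent. Among all tests that give him this rent, consider one that is least attractive to two neighbouring types. If delegation can imitate persuasion, then one of the two cutoffs is such a test. The neighbours can be weighted so that the cutoffs tie, and then both are optimal. This forces the three types' payoffs to be linearly dependent between the cutoffs.

Several ingredients come from earlier work. The representation by tests is the discriminatory disclosure problem of \citet{KZ19}. The description of linear problems by convex interim payoffs is due to \citet{KMZL}. Our reduction to extreme points is a finite version of the bi-pooling argument of \citet{KMS} and \citet{ABSY}. Linear dependence among the two marginal payoffs and the derivative of the agent's marginal payoff is what the twist condition of \citet{KCW} rules out in their study of optimal signals. \citet{KLR} obtain a two-factor form of utility from a different requirement, single crossing over all lotteries.

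Section \ref{s:model} sets up the two problems. Section \ref{s:equiv} states and proves the characterization. Section \ref{s:priors} varies the priors and the transformation. Section \ref{s:conc} concludes, and the appendix supplies the remaining proofs.

\section{Two Problems}\label{s:model}

\subsection{Primitives}
A \emph{primitive} is a pair of functions $u,v:[0,1]^2\to\R$, the marginal payoffs of the agent (he) and the principal (she). We assume that

(A$_1$) $u(s,t)$ and $v(s,t)$ are continuous;

(A$_2$) $u(s,t)$ is strictly increasing in $s$ and strictly decreasing in $t$.

The variables $s$ and $t$ are uniformly distributed until Section \ref{s:priors}. The words increasing and decreasing are otherwise used in the weak sense. Define
\[
U_P(s,y)=\int_0^y u(s,t)\df t\quad\text{and}\quad U_D(t,x)=\int_x^1u(s,t)\df s,
\]
and define $V_P$ and $V_D$ from $v$ in the same way. Up to terms that do not depend on the decision, these are exactly the pairs of problems matched by Theorem 1 of \citet{KZ19}.

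\subsection{Delegation Problem}
The agent knows $t$, the decision is $x\in[0,1]$, and the payoffs are $U_D$ and $V_D$. A \emph{delegation mechanism} assigns a lottery over decisions to each $t$. The agent must weakly prefer his lottery to every other assigned lottery and to the extreme decisions $0$ and $1$.

\subsection{Persuasion Problem}
The state is $s$, the decision is $y\in[0,1]$, and the payoffs are $U_P$ and $V_P$. A \emph{persuasion mechanism} draws a recommended decision $y$ from a distribution that depends on $s$. The agent observes only $y$ and must find it optimal to obey.

\subsection{Tests}
A \emph{test} is a measurable function $q:[0,1]\to[0,1]$, defined up to null sets. Think of $q(s)$ as the probability that an agent of type $t$ takes a binary action that is worth $u(s,t)$ to him. We write
\[
\ip wq=\int_0^1w(s)q(s)\df s,\qquad u^t=u(\cdot,t),\qquad v^t=v(\cdot,t),\qquad \bar u(t)=\ip{u^t}1.
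\]
The \emph{cutoff} $\chi_x$ is the indicator of $[x,1]$. An increasing test is a mixture of cutoffs, and we identify it with the corresponding lottery over $x$.

A \emph{mechanism} is a measurable family of tests $(q^t)_{t\in(0,1)}$ such that
\begin{equation}\label{e:IC}
\ip{u^t}{q^t}\ge\max\{\ip{u^t}{q^{t'}},0,\bar u(t)\}\quad\text{for all $t,t'$.}
\end{equation}
Its \emph{interim payoffs} are $U(t)=\ip{u^t}{q^t}$ and $V(t)=\ip{v^t}{q^t}$. By \eqref{e:IC} and (A$_1$), $U$ extends continuously to $[0,1]$. A mechanism is \emph{monotone} if $q^t(s)$ is increasing in $s$ and decreasing in $t$.

In the delegation problem, set $q^t(s)=\Pr(x\le s\,|\,t)$. In the persuasion problem, set $q^t(s)=\Pr(y>t\,|\,s)$.

\begin{lemma}\label{l:tests}
The delegation mechanisms are the mechanisms in which every $q^t$ is increasing. Up to changes at countably many $t$, the persuasion mechanisms are the mechanisms in which $q^t$ is decreasing in $t$. In both problems, the expected payoffs are $\int U(t)\df t$ and $\int V(t)\df t$.
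\end{lemma}

Thus the mechanisms common to the two problems are the monotone ones. In substance, this is the monotone equivalence of \citet{KZ25}.

\section{Equivalence}\label{s:equiv}

\subsection{Main Result}
Two mechanisms are \emph{payoff equivalent} if they have the same $U(t)$ and $V(t)$ for almost all $t$. That is, they give both players the same expected payoffs under every density of $t$. The two problems are \emph{equivalent} if each mechanism of either problem is payoff equivalent to a mechanism of the other. The correspondence of \citet{KZ19} has this property on its restricted domain.

Let $J=\{t\in[0,1]:u(0,t)<0<u(1,t)\}$. A type outside $J$ receives the same test in all mechanisms, so we assume that the interval $J$ is nonempty. For $t\in J$, let $\hat x(t)$ be the zero of $u^t$. Let $\bar t$ be the decision of an uninformed agent in the persuasion problem. Then $\bar t\in J$, and $\bar u$ is positive below $\bar t$ and negative above it.

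The \emph{rent} of type $t$ from a test $q$ is
\[
N(q,t)=\ip{u^t}q-\max\{0,\bar u(t)\}=\min\{\ip{u^t}q,\ip{u^t}{q-1}\}.
\]
It increases in $t$ up to $\bar t$ and decreases afterwards. We write $N(x,t)$ for $N(\chi_x,t)$, which is strictly single-peaked in $x$ with peak $\hat x(t)$. The \emph{acceptable} decisions of $t\in J$ form the interval
\[
A(t)=\{x:N(x,t)\ge0\},\quad\text{with interior}\quad A^\circ(t)=\{x:N(x,t)>0\}.
\]
It contains $1$ if $\bar u(t)\le0$, and it contains $0$ if $\bar u(t)\ge0$.

A \emph{representation} of $u$ is an identity
\begin{equation}\label{e:rep}
u(s,t)=\beta(t)\big[\alpha(s)\big(c(s)-b(t)\big)+e(s,b(t))\big]\quad\text{on $[0,1]\times J$},
\end{equation}
where all functions are continuous, $\alpha$ and $\beta$ are strictly positive, $c$ is increasing, and $b$ is strictly increasing. The primitive is \emph{linear} if $u$ has a representation with $e=0$ and each $v^t$, $t\in J$, is a linear combination of $\alpha$ and $\alpha c$. The leading case is $u=c(s)-b(t)$ and $v=c(s)-d(t)$.

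Given a representation, let $M=b(J)$, $\bar m=b(\bar t)$, and
\[
\ul a(t)=\sup\{s:e(s,b(t))>0\},\qquad \ol a(t)=\inf\{s:e(s,b(t))<0\},
\]
where $\sup\varnothing=0$ and $\inf\varnothing=1$. The primitive is \emph{essentially linear} if $u$ has a representation such that

(E$_1$) $e(s,b(t))=0$ whenever $s\in A(t)$ or $t=\bar t$;

(E$_2$) $e(s,m)$ is nonnegative and convex in $m$ for $m\ge\bar m$, and nonpositive and concave in $m$ for $m\le\bar m$;

(E$_3$) for $t_1<\bar t<t_2$ in $J$, no lottery over the two decisions $\ul a(t_2)$ and $\ol a(t_1)$ gives a strictly positive rent to both $t_1$ and $t_2$;

(E$_4$) for almost all $t\in J$, the function $v^t$ is almost everywhere equal to a linear combination of $u^t$ and $D^t$, where $D^t(s)=-\alpha(s)+\partial^+_me(s,b(t))$ and $\partial_m^+$ is the right derivative.

\begin{theorem}\label{T:1}
Under \emph{(A$_1$)} and \emph{(A$_2$)}, the following statements are equivalent.

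$(a)$ The primitive is essentially linear.

$(b)$ Every mechanism is payoff equivalent to a monotone mechanism.

$(c)$ The persuasion and delegation problems are equivalent.

$(d)$ Every persuasion mechanism is payoff equivalent to a delegation mechanism.
\end{theorem}

\begin{corollary}\label{c:1}
The primitive is essentially linear if and only if the supremum of $\int(\lambda(t)U(t)+\mu(t)V(t))\df t$ is the same in the two problems for all continuous $\lambda,\mu:[0,1]\to\R$. Otherwise, it is strictly higher under persuasion for some $\lambda$ and $\mu$.
\end{corollary}

\subsection{Examples}\label{s:ex}
Condition (E$_3$) holds automatically if $e$ vanishes on one side of $\bar m$. Indeed, one of the two decisions is then extreme, and one of the two types gets a nonpositive rent from both. For instance, let
\[
u(s,t)=s-t+\tfrac18\big((2t-1-s)^+\big)^2\quad\text{and}\quad v=\lambda(t)u+\mu(t)\frac{\partial u}{\partial t},
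\]
with continuous $\lambda$ and $\mu$. Here $\bar t=1/2$, and $A(t)=[2t-1,1]$ for $t\ge1/2$. Conditions (E$_1$)--(E$_4$) hold with $\alpha=\beta=1$, $c(s)=s$, and $b(t)=t$, so the two problems are equivalent. The primitive is not linear, since the functions $u^t$ span an infinite-dimensional space.

Now subtract $\frac18((s-2t)^+)^2$ from this $u$. Conditions (E$_1$) and (E$_2$) survive. But (E$_3$) fails at $t_1=3/8$ and $t_2=5/8$, for the even lottery over $1/4$ and $3/4$. As the proof below shows, if $(d)$ holds, then every representation that satisfies (E$_1$) and (E$_2$) also satisfies (E$_3$). So the two problems are no longer equivalent.

Finally, by (E$_1$), all $3\times3$ minors of $u$ vanish on an open set. Hence, if $u$ is real analytic, equivalence requires $u$ to be a sum of two products of a function of $s$ and a function of $t$.

We now turn to the proof of Theorem \ref{T:1}. Lemma \ref{l:tests} gives $(b)\Rightarrow(c)\Rightarrow(d)$, so it remains to prove $(a)\Rightarrow(b)$ and $(d)\Rightarrow(a)$. Arguments ``by symmetry'' replace $u(s,t)$ with $-u(1-s,1-t)$ and $q(s)$ with $1-q(1-s)$. This preserves rents and exchanges the two sides of $\bar t$.

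\subsection{Linear Part of Payoffs}\label{s:lin}
Fix a representation that satisfies (E$_1$) and (E$_2$). Then $c(s)-b(t)$ has the sign of $s-\hat x(t)$. The functions $\ul a$ and $\ol a$ are increasing, and $A(t)\subset[\ul a(t),\ol a(t)]$. Moreover, $\ul a=0$ below $\bar t$ and $\ol a=1$ above $\bar t$. A test is \emph{clean at $t$} if it equals $0$ below $\ul a(t)$ and $1$ above $\ol a(t)$.

Let $e^+$ and $e^-$ be the positive and negative parts of $e$. Both are convex in $m$ on $M$. For a test $q$, define
\begin{align*}
\ell_q(m)&=\ip{\alpha(c-m)}q&&\text{for $m\in\R$},\\
\varphi_q(m)&=\ell_q(m)+\ip{e^+(\cdot,m)}q+\ip{e^-(\cdot,m)}{1-q}&&\text{for $m\in M$}.
\end{align*}
Thus $\ell_q$ is affine, $\varphi_q$ is convex, and $\varphi_q\ge\ell_q$, with equality at $b(t)$ if $q$ is clean at $t$. Write $\ell_x$ for $\ell_{\chi_x}$, and let $B=\max\{\ell_0,\ell_1\}$.

By \eqref{e:rep}, $\varphi_q(b(t))=\ip{u^t}q/\beta(t)+\ip{e^-(\cdot,b(t))}1$. Also, $\max\{\varphi_{\chi_0},\varphi_{\chi_1}\}=B$ on $M$. To check this, note that above $\bar m$ we have $\varphi_{\chi_1}=\ell_1=0\ge\varphi_{\chi_0}\ge\ell_0$, and use symmetry. Therefore
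\begin{equation}\label{e:N}
N(q,t)=\beta(t)\big[\varphi_q(b(t))-B(b(t))\big].
\end{equation}
For a mechanism, let $\Phi$ be the supremum of $\varphi_q$ over its tests and $\chi_0,\chi_1$. This function is convex, and $\Phi(b(t))=\varphi_{q^t}(b(t))$. So $\Phi$ and $U$ determine each other.

\begin{lemma}\label{l:env}
If two mechanisms have the same $U$, then they have the same $\ip{D^t}{q^t}$ for all but countably many $t\in J$.
\end{lemma}
\begin{proof}
Exclude the countably many $t$ for which $m=b(t)$ is an endpoint of $M$ or a kink of one of the convex functions $\Phi$, $\ip{e^+}1$, and $\ip{e^-}1$. At the remaining $m$, the function $e(s,\cdot)$ is differentiable for almost all $s$. So $\varphi_{q^t}-\ip{e^-}1$ has derivative $\ip{D^t}{q^t}$ at $m$. It touches $\Phi-\ip{e^-}1$ from below at $m$, and hence the two derivatives agree.
\end{proof}

We identify an affine function $p(m)=p_2-p_1m$ with the point $(p_1,p_2)$. The points $\ell_x$ trace the graph of a concave function, with slope $c(x)$ at $\ell_x$. Let $L[x,x']$ be the set of $\ell_q$ over all lotteries $q$ on $[x,x']$, and let $L=L[0,1]$. Thus $L[x,x']$ is the region between an arc and its chord. If $x<x'$ and $m^*$ is the $\alpha$-weighted mean of $c$ on $[x,x']$, then $p(m^*)$ is constant along this chord. For $p\in L$, we obtain
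\begin{equation}\label{e:chord}
p(m^*)>\ell_x(m^*)\implies p\in L[x,x']\implies p(m^*)\ge\ell_x(m^*).
\end{equation}
We also use two immediate facts. First,
\begin{equation}\label{e:max}
\ell_q(c(x))\le\ell_x(c(x))\quad\text{for all tests $q$ and all $x$.}
\end{equation}
Second, for $t_1<\bar t<t_2$ in $J$,
\begin{equation}\label{e:out}
N(x,t_2)\le0\ \text{ if $x\le\ul a(t_2)$},\qquad N(x,t_1)\le0\ \text{ if $x\ge\ol a(t_1)$}.
\end{equation}

\subsection{Sufficiency}
Suppose that (E$_1$)--(E$_4$) hold. By Lemma \ref{l:env} and (E$_4$), mechanisms with the same $\Phi$ are payoff equivalent. So we need to implement each $\Phi$ by a monotone mechanism. The next two lemmas are proved in the appendix. The first shows that the nonlinear term $e$ creates no new functions $\Phi$. The second is the only place where (E$_3$) is used.

\begin{lemma}\label{l:tan}
For each mechanism, $\Phi$ coincides on $M$ with the supremum of countably many elements of $L$.
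\end{lemma}

\begin{lemma}\label{l:chord}
Let $t_1<\bar t<t_2$ be in $J$, and let $p\in L$ satisfy $p>B$ at $b(t_1)$ and $b(t_2)$. Then $\ul a(t_2)<\ol a(t_1)$ and $p\in L[\ul a(t_2),\ol a(t_1)]$.
\end{lemma}

\begin{lemma}\label{l:fin}
Let $\Phi$ be the maximum of finitely many elements of $L$, including $\ell_0$ and $\ell_1$. Then some monotone mechanism implements $\Phi$ on $M$.
\end{lemma}
\begin{proof}
Given $m_1<\dots<m_n$, call $(p_0,\dots,p_n)\in L^{n+1}$ a \emph{chain} if $p_0=\ell_0$, $p_n=\ell_1$, and each $p_{i-1}-p_i$ is a nonnegative multiple of $m_i-m$. For some chain, $\Phi=p_i$ on $[m_i,m_{i+1}]$, where $m_0=-\infty$ and $m_{n+1}=\infty$. The chains with given $m_1,\dots,m_n$ form a compact convex set of finite dimension, and mixtures of monotone mechanisms are monotone mechanisms. So we may assume that the chain is an extreme point. We then delete repeated entries.

Each $p_i$ that is not of the form $\ell_x$ is interior to $L$, because it lies strictly above the chord from $\ell_0$ to $\ell_1$. Two consecutive entries $p_i$ and $p_{i+1}$ cannot both be interior. Otherwise, we could add to them, respectively,
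\[
\varepsilon\,\frac{m-m_i}{m_{i+1}-m_i}\quad\text{and}\quad\varepsilon\,\frac{m_{i+2}-m}{m_{i+2}-m_{i+1}}
\]
for small $\varepsilon$ of either sign, and still have a chain.

Let $I_i=\{t\in J:m_i<b(t)<m_{i+1}\}$. We now choose lotteries $q_i$ such that $\ell_{q_i}=p_i$ and $q_i$ is clean on $I_i$.

If $p_i=\ell_x$, take $q_i=\chi_x$. For $t\in I_i$, we have $\ell_x\ge B$ at $b(t)$, so $x\in A(t)$ by \eqref{e:N}. Thus $q_i$ is clean at $t$.

Otherwise, $p_{i-1}=\ell_x$ and $p_{i+1}=\ell_{x'}$ for some $x<x'$, and $p_i$ is interior to $L[x,x']$. We choose $q_i$ supported on $[x,x']$. There are three cases.

$1.$ Suppose that $x'\le\ol a(t)$ for all $t\in I_i$. The ray from $\ell_{x'}$ through $p_i$ leaves $L[x,x']$ at a point $\ell_\xi$ of the arc. On $(m_i,m_{i+1})$, we have $p_i>\ell_{x'}$, and hence $\ell_\xi>p_i>B$. So $\xi\in A(t)$ for all $t\in I_i$. Take the lottery over $\xi$ and $x'$ that yields $p_i$.

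$2.$ The case in which $x\ge\ul a(t)$ for all $t\in I_i$ is symmetric.

$3.$ In the remaining case, there are $t_1<\bar t<t_2$ in $I_i$ with $\ol a(t_1)<x'$ and $\ul a(t_2)>x$. These inequalities persist as $t_1\downarrow\inf I_i$ and $t_2\uparrow\sup I_i$. For each such pair, Lemma \ref{l:chord} gives a lottery on $[\ul a(t_2),\ol a(t_1)]$ that yields $p_i$. Let $q_i$ be a weak limit of these lotteries.

By construction, $q_0\ge\dots\ge q_n$. Give $q_i$ to the types $t\in J$ with $b(t)\in[m_i,m_{i+1})$. Give $\chi_0$ to the types below $J$ and $\chi_1$ to the types above $J$, which is their first best. By cleanness and continuity, $\varphi_{q^t}=\Phi\ge B$ at $b(t)$, so rents are nonnegative. If $m_i$ is interior to $M$, then the type $b^{-1}(m_i)$ is indifferent between $q_{i-1}$ and $q_i$. Since $q_{i-1}\ge q_i$, by (A$_2$) all lower types prefer $q_{i-1}$ and all higher types prefer $q_i$. This gives \eqref{e:IC}.
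\end{proof}

Now take any mechanism. By Lemmas \ref{l:tan} and \ref{l:fin}, there are monotone mechanisms $(q^t_k)$ whose interim payoffs $U_k$ converge pointwise to its $U$. By Helly's theorem, along a subsequence $q^t_k$ converges to an increasing test $q^t$ for each rational $t$. Define $q^t$ for irrational $t$ as the limit from the right. As $u$ and $U$ are continuous, $\ip{u^t}{q^t}=U(t)\ge\ip{u^t}{q^{t'}}$ for all $t,t'$. So $(q^t)$ is a monotone mechanism with interim payoff $U$. This proves $(a)\Rightarrow(b)$.

\subsection{Necessity}
Suppose that $(d)$ holds. Let $N(q,t)>0$, and consider the binary signal that is passed with probability $q(s)$ in state $s$. By (A$_2$), no type wants to act only when the signal is failed. So the resulting persuasion mechanism gives each type $t'$ the rent $N(q,t')^+$, and uses $q$ wherever this rent is positive. Take a payoff equivalent delegation mechanism and its test for type $t$, or a limit of its tests if $t\in\{0,1\}$. We obtain:

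(R) If $N(q,t)>0$, then there is an increasing test $r$ such that $N(r,t)=N(q,t)$ and $N(r,t')\le N(q,t')^+$ for all $t'$.

For $t\in J$ and $0<\zeta<N(\hat x(t),t)$, exactly two cutoffs $x<x'$ give type $t$ the rent $\zeta$. We call them the \emph{$\zeta$-cutoffs} of $t$. They satisfy $0<x<\hat x(t)<x'<1$ and $\int_x^{x'}u^t=0$.

\begin{lemma}\label{l:cut}
Let $w$ be bounded and measurable. Suppose that an increasing test maximizes $\ip wq$ among all tests with $N(q,t)=\zeta$. Then there is $\kappa\in\R$ with the following property. If $\xi\in\{x,x'\}$ maximizes $\ip w{\chi_\xi}$ between the two $\zeta$-cutoffs, then $w+\kappa u^t$ is almost everywhere nonpositive below $\xi$ and nonnegative above $\xi$.
\end{lemma}
\begin{proof}
The level $\zeta$ is interior to the range of $N(\cdot,t)$. So there is a Lagrange multiplier $\kappa$ such that the increasing solution $r$ maximizes $\ip{w+\kappa u^t}q$ among all tests. Then so does every cutoff in the support of the lottery $r$. A cutoff $\chi_\xi$ is such a maximizer exactly when $w+\kappa u^t$ has the stated signs. Hence the maximizing cutoffs form an interval.

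The rent of type $t$ averages $\zeta$ under $r$ and is continuous in the cutoff. So this interval contains $x$ or $x'$. Since $u^t$ has the same value at both, the interval contains whichever is better under $w$, and both if they tie.
\end{proof}

\begin{lemma}\label{l:loc}
Let $t\in J$.

$1.$ Let $K\subset A^\circ(t)$ be a compact interval with $\hat x(t)$ in its interior. Then $t$ has a relatively open interval neighbourhood $I\subset J$, with $\hat x(I)\subset K$, such that for all $t_1<t_2<t_3$ in $I$ there are $k_1,k_3>0$ for which
\[
u^{t_2}-k_1u^{t_1}-k_3u^{t_3}\quad\text{is $\le0$ on $[0,\max K]$ and $\ge0$ on $[\min K,1]$.}
\]

$2.$ Let $\xi\in A^\circ(t)$ and $\xi\ne\hat x(t)$. For all $t'\in J$ close enough to $t$, with $t'>t$ if $\xi<\hat x(t)$ and $t'<t$ if $\xi>\hat x(t)$,
\[
u(s,t')\ge\frac{u(\xi,t')}{u(\xi,t)}\,u(s,t)\quad\text{for all $s\le\xi$.}
\]
\end{lemma}
\begin{proof}
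$1.$ Choose $\zeta>0$ such that $N(\cdot,t)>2\zeta$ on $K$. Choose $I$ such that $\hat x(I)\subset K$ and, for every test $q$, the rent $N(q,\cdot)$ varies by less than $\zeta$ on $I$. Then the $\zeta$-cutoffs $x<x'$ of $t_2$ enclose $K$. Moreover, each test with $N(q,t_2)=\zeta$ gives positive rents to $t_1$ and $t_3$. So, by (R), Lemma \ref{l:cut} applies at $t_2$ to
\[
w=-\theta u^{t_1}-(1-\theta)u^{t_3}\quad\text{for each $\theta\in[0,1]$.}
\]
By (A$_2$), $\int_x^{x'}u^{t_1}>0>\int_x^{x'}u^{t_3}$. Hence $\int_x^{x'}w=0$ for some $\theta\in(0,1)$, and the two cutoffs tie. Thus $w+\kappa u^{t_2}$ is nonpositive on $[0,x']$ and nonnegative on $[x,1]$. All three functions $u^{t_i}$ are positive at $x'$, so $\kappa>0$. Divide by $\kappa$.

$2.$ Let $\zeta=N(\xi,t)$. For $t'$ close to $t$, Lemma \ref{l:cut} applies at $t$ to $w=-u^{t'}$, again by (R). The better $\zeta$-cutoff is the lower one if $t'>t$ and the upper one if $t'<t$, so it is $\xi$. Thus $\kappa u^t-u^{t'}$ is nonpositive on $[0,\xi]$ and, by continuity, zero at $\xi$.
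\end{proof}

Part 1 says that $u$ is locally of rank two at acceptable decisions and bends in the right direction elsewhere. Part 2 orders the states. The appendix assembles these local statements into a global one.

\begin{lemma}\label{l:rep}
The function $u$ has a representation that satisfies \emph{(E$_1$)} and \emph{(E$_2$)}.
\end{lemma}

Fix any such representation, so that Section \ref{s:lin} applies.

\emph{Proof of} (E$_3$). Write $\ul a=\ul a(t_2)$, $\ol a=\ol a(t_1)$, and $m_i=b(t_i)$. Suppose that a lottery $q_0$ over $\ul a$ and $\ol a$ gives positive rents to $t_1$ and $t_2$. By \eqref{e:out}, $\ul a<\ol a$, and both decisions have positive probability. Also, $c(\ul a)<m_2$ and $c(\ol a)>m_1$. Since $c$ takes each value in $M$ only once, it is not constant on $[\ul a,\ol a]$.

Let $m^*$ be the $\alpha$-weighted mean of $c$ on $[\ul a,\ol a]$. Let $q=q_0+\varepsilon(m^*-c)$ on this interval and $q=q_0$ elsewhere. For small $\varepsilon>0$, this is a test. It is clean at $t_1$, $\bar t$, and $t_2$, and gives these types positive rents. Moreover,
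\begin{equation}\label{e:below}
\ell_q(m^*)=\ell_{\ul a}(m^*)-\varepsilon\int_{\ul a}^{\ol a}\alpha(c-m^*)^2<\ell_{\ul a}(m^*).
\end{equation}
Apply (R) at $\bar t$. The resulting lottery $r$ satisfies $\ell_r=\ell_q$ at $\bar m$, and $\ell_r\le\varphi_r\le\ell_q$ at $m_1$ and $m_2$. As $m_1<\bar m<m_2$, we get $\ell_r=\ell_q$ and
\[
\ip{e^+(\cdot,m_2)}r=\ip{e^-(\cdot,m_1)}{1-r}=0.
\]
Since $r$ is increasing and $e$ is continuous, $r$ is supported on $[\ul a,\ol a]$. So $\ell_q\in L[\ul a,\ol a]$, which contradicts \eqref{e:chord} and \eqref{e:below}.

\emph{Proof of} (E$_4$). Apply $(d)$ and Lemma \ref{l:env} to the binary signals given by a countable $L^1$-dense set of tests, and pass to limits by Helly's theorem. We find that almost every $t\in J$ has the following property. For each test $q$ with $N(q,t)>0$, there is an increasing test $r$ such that $r-q$ is orthogonal to $u^t$, $D^t$, and $v^t$.

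Fix such a $t$ and a pair of $\zeta$-cutoffs $x<x'$. On $[x,x']$, we have $D^t=-\alpha$. So there is $\mu$ such that $w=v^t-\mu D^t$ has zero integral over $[x,x']$. Lemma \ref{l:cut} applies to both $w$ and $-w$, and the cutoffs tie. Hence, for some $\kappa$ and $\kappa'$, both $w+\kappa u^t$ and $-w+\kappa'u^t$ are nonpositive below $x'$ and nonnegative above $x$. Their sum vanishes on $[x,x']$, so $\kappa'=-\kappa$. Therefore $w+\kappa u^t=0$ almost everywhere.

This completes the proof of Theorem \ref{T:1}.

\section{Other Priors and Other Transformations}\label{s:priors}

\subsection{Priors}
Let $s$ and $t$ have distributions $F$ and $G$ with continuous, strictly positive densities. Replace $\df s$ with $\df F(s)$ and $\df t$ with $\df G(t)$ throughout. Measuring $s$ and $t$ by their quantiles preserves (A$_1$) and (A$_2$), so Theorem \ref{T:1} continues to hold. Essential linearity does not depend on $G$, but it depends on $F$ through the acceptable decisions.

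\begin{theorem}\label{T:2}
Assume \emph{(A$_1$)} and \emph{(A$_2$)}.

$1.$ The two problems are equivalent for every $F$ if and only if the primitive is linear.

$2.$ Suppose that $v(\hat x(t),t)\ne0$ for all $t\in J$. The two problems have the same set of pairs of expected payoffs for all $F$ and $G$ if and only if the primitive is linear.

$3.$ Suppose that $v>0$ and $u(0,0)=u(1,1)=0$. The principal's optimal value is the same in the two problems for all $F$ and $G$ if and only if the primitive is linear.
\end{theorem}

Parts 2 and 3 compare only ex-ante payoffs, and they allow the matching mechanism to depend on the priors. The hypothesis of part 2 says that the principal is never indifferent at the margin when the agent is. The hypotheses of part 3 are the sign and interiority assumptions of \citet{KCW}. Some conflict of interest is needed in both parts. If $v=u$, then, for every $u$, the expected payoffs in both problems range from those of no information to those of full information.

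\subsection{Transformations}
So far, each persuasion problem has been paired with the delegation problem obtained by interchanging states and decisions. One might hope that a different pairing restores equivalence for all primitives. It does not.

\begin{proposition}\label{p:1}
Let $u(s,t)=s-t+(s-t)^2/4$, with uniform priors. No delegation problem, with any set of decisions and any payoffs, has the same set of the agent's interim payoffs $U$ as this persuasion problem.
\end{proposition}

The reason is that two delegation menus can always be merged, so the agent's interim payoffs are closed under pointwise maxima. Two signals cannot be merged in this way. Relabelling the types or rescaling their payoffs does not remove this obstacle.

\section{Concluding Remarks}\label{s:conc}

Essential linearity is the exact condition under which the equivalence of persuasion and delegation survives the removal of monotonicity. Under it, monotone mechanisms generate all payoffs, even those of a designer who can screen the agent with arbitrary tests. Without it, persuasion generates payoffs that delegation cannot.

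Two questions remain open. We have not characterized when persuasion can imitate delegation without the converse being true. We have also kept the continuity and strict monotonicity assumptions of the original theorem, whereas the monotone equivalence is known under weaker single-crossing conditions.

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{subsection}{0}

\subsection{Proof of Lemma \ref{l:tests}}
The formulas for the expected payoffs follow from Fubini's theorem. For delegation, \eqref{e:IC} restates the constraints.

In the persuasion problem, obedience means that, almost surely, $\E[u(s,t)\,|\,y]$ is nonnegative for $t<y$ and nonpositive for $t>y$. Then the event $\{y>t\}$ maximizes $\nu_t(Y)=\E[u(s,t)\mathbf 1\{y\in Y\}]$ over all sets $Y$, which gives \eqref{e:IC}.

Conversely, let a mechanism be decreasing in $t$. Replace each $q^t$ with its limit from the right. This preserves \eqref{e:IC} and changes countably many tests. Define $y$ by $\Pr(y>t\,|\,s)=q^t(s)$. For $t\le t'<t''$, (A$_2$) and \eqref{e:IC} give
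\[
\nu_t((t',t''])=\ip{u^t}{q^{t'}-q^{t''}}\ge\ip{u^{t'}}{q^{t'}-q^{t''}}\ge0,
\]
and likewise $\nu_t((t',1])\ge0$. So $\nu_t$ is nonnegative on $(t,1]$. The same argument shows that it is nonpositive on $[0,t]$. Applying this to all rational $t$ gives obedience.

\subsection{Proof of Lemma \ref{l:tan}}
Since $\Phi$ is continuous and the elements of $L$ have bounded slopes, it suffices to support $\Phi$ by an element of $L$ at each interior point $m=b(t)\ne\bar m$. By symmetry, let $t>\bar t$. Write $q=q^t$. The right tangent $p$ of $\varphi_q$ at $m$ supports $\Phi$ at $m$. We show that $p\in L$.

Let $g_s(m')=\alpha(s)(c(s)-m')+e(s,m')$, and let $p_s$ be its right tangent at $m$. Then $p=\int p_s\,q(s)\df s$. For $s>\min A(t)$, (E$_1$) gives $p_s(m')=\alpha(s)(c(s)-m')$.

For $s<\min A(t)$, we claim that $p_s\le0$ on $[c(s),c(1)]$. It suffices to check the endpoints.

The function $e(s,\cdot)$ vanishes at $\max\{c(s),\bar m\}<m$ by (E$_1$), and it is convex and increasing above $\bar m$. So its tangent at $m$ is nonpositive at $c(s)$. Hence $p_s(c(s))\le0$.

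Next, for $t'\ge t$ in $J$, we have $u(s,t')<0<u(1,t')$, so the ratio $u(s,t')/u(1,t')$ is decreasing in $t'$. As $1\in A(t')$, this means that $g_s(m')/(c(1)-m')$ is decreasing for $m'\ge m$. Differentiating from the right at $m$ gives $p_s(c(1))\le0$, and the claim follows.

Let $x\le\hat x(t)\le x'$ be the cutoffs in $A(t)$ that give type $t$ the rent $N(q,t)$. If $x=x'$, then $q=\chi_x$ and $p=\ell_x$. Otherwise, $c(x)<m<c(x')$, and $\ell_x(m)=\ell_{x'}(m)=p(m)$. For $\xi\in\{x,x'\}$, the claim and \eqref{e:max} give
\[
p(c(\xi))\le\int_{A(t)}\alpha(s)(c(s)-c(\xi))q(s)\df s\le\ell_\xi(c(\xi)).
\]
So the slope of $p$ lies between those of $\ell_x$ and $\ell_{x'}$, and $p$ is a convex combination of the two.

\subsection{Proof of Lemma \ref{l:chord}}
Write $\ul a=\ul a(t_2)$, $\ol a=\ol a(t_1)$, and $m_i=b(t_i)$. We have $c(\ul a)<m_2$ and $c(\ol a)>m_1$. By \eqref{e:N} and \eqref{e:out},
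\[
\ell_x(m_2)\le B(m_2)=0\ \text{ for $x\le\ul a$},\qquad\ell_x(m_1)\le B(m_1)\ \text{ for $x\ge\ol a$}.
\]
If $\ol a\le\ul a$, then $\ell_{\ol a}<p$ at both $m_1$ and $m_2$, and hence at $c(\ol a)\in(m_1,m_2)$. This contradicts \eqref{e:max}. So $\ul a<\ol a$.

Lotteries over $\ul a$ and $\ol a$ are clean at $t_1$ and $t_2$. By (E$_3$), the chord from $\ell_{\ul a}$ to $\ell_{\ol a}$ is covered by the two closed sets $\{p':p'(m_i)\le B(m_i)\}$, $i=1,2$. Each contains an endpoint of the chord, so they meet at a point $p^\circ$ of the chord. Then $p^\circ<p$ on $[m_1,m_2]$.

Let $m^*$ be the $\alpha$-weighted mean of $c$ on $[\ul a,\ol a]$. If $m^*>m_2$, then $c(\ol a)>m_2$, and so $\ell_{\ul a}(m_2)>\ell_{\ol a}(m_2)\ge0$, a contradiction. By symmetry, $m^*\ge m_1$. Therefore $p(m^*)>p^\circ(m^*)=\ell_{\ul a}(m^*)$, and \eqref{e:chord} applies.

\subsection{Proof of Lemma \ref{l:rep}}
We begin with a normal form for functions of rank two.

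\begin{lemma}\label{l:nf}
Let $w(s,t)$ be continuous on $[0,1]\times J$, with $w(0,t)<0<w(1,t)$ for all $t$. Suppose that $w^{t'}>w^{t''}$ and that every $w^t$ is a linear combination of $w^{t'}$ and $w^{t''}$. Then $w=\alpha(s)\beta(t)(c(s)-b(t))$, where all functions are continuous, $\alpha,\beta>0$, $b(t')=0$, and $b(t'')=1$.
\end{lemma}
\begin{proof}
Let $\alpha=w^{t'}-w^{t''}$ and $c=w^{t'}/\alpha$. Then $w^t/\alpha$ is an affine function of $c$. It is negative at $c(0)<0$ and positive at $c(1)>0$, so its slope $\beta(t)$ is positive. Its coefficients are determined by $w(0,t)$ and $w(1,t)$, so they are continuous.
\end{proof}

By symmetry, assume that $\bar t<1$. Let $J^+=J\cap[\bar t,1]$ and $J^-=J\cap[0,\bar t]$.

\emph{Step 1: a two-dimensional space.} Take $K$ and $I$ as in part 1 of Lemma \ref{l:loc}. Let $H_I$ be the span of the functions $u(s,\cdot)$ on $I$, over $s\in K$. Each $h\in H_I$ satisfies $h(t_2)=k_1h(t_1)+k_3h(t_3)$, so it is determined by its values at any two points $t'\ne t''$ of $I$. The functions $u(\hat x(t'),\cdot)$ and $u(\hat x(t''),\cdot)$ are independent, since each vanishes at exactly one of these points. So they form a basis of $H_I$.

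Consequently, if two such intervals overlap, then their spaces restrict injectively to the same space on the overlap. As $J$ is an interval, there is a two-dimensional space $H$ of continuous functions on $J$ that restricts to $H_I$ on every such $I$. An element of $H$ that vanishes at two points of one such $I$ is zero.

For $s\in A^\circ(\bar t)$, the set $\{t\in J:s\in A^\circ(t)\}$ is an interval that contains $\bar t$. On this interval, $u(s,\cdot)$ agrees locally, and hence globally, with an element $h_s$ of $H$. The map $s\mapsto h_s$ is continuous.

\emph{Step 2: convexity.} Suppose that an element of $H$ is positive on a subinterval of $J$. The ratio of an independent element to it is locally injective, and so strictly monotone. After dividing by the positive element and taking this ratio as the variable, $H$ becomes the space of affine functions. Call a function $h$ \emph{$H$-convex} if it becomes convex. This means that $h(t_2)\le k_1h(t_1)+k_3h(t_3)$ locally, so the notion does not depend on the elements chosen.

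For each $t\in J^+$, the interval $A^\circ(t)$ has right endpoint $1$. So $h_s=u(s,\cdot)$ on $[\bar t,t]$ for $s$ near $1$. Hence $h_s$ converges, as $s\to1$, to an element $h_1$ of $H$ that equals $u(1,\cdot)>0$ on $J^+$. For the same reason, given $s<1$, we can choose $K$ in Lemma \ref{l:loc} with $\max K\ge s$. Thus $u(s,\cdot)$ is $H$-convex on $J^+$ for all $s$. If $\bar t>0$, then symmetrically $h_0=\lim_{s\to0}h_s$ equals $u(0,\cdot)$ on $J^-$, and every $u(s,\cdot)$ is $H$-concave on $J^-$.

\emph{Step 3: the remaining states.} We show that $h_s$ can be defined continuously for all $s\in[0,1]$ so that
\begin{equation}\label{e:h}
h_s\le u(s,\cdot)\ \text{ on $J^+$},\qquad h_s\ge u(s,\cdot)\ \text{ on $J^-$}.
\end{equation}
For $s\in A^\circ(\bar t)$, the difference $u(s,\cdot)-h_s$ vanishes near $\bar t$, so \eqref{e:h} follows from Step 2. If $\bar t>0$, then $A^\circ(\bar t)=(0,1)$, and we are done by continuity.

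Let $\bar t=0$, so that $J=J^+$ and $A^\circ(0)=(s_0,1)$ for some $s_0<\hat x(0)$. For $\xi\in(s_0,\hat x(0))$, let $\eta_\xi=h_\xi/u(\xi,0)$. For $s\le\xi$, the function $u(s,\cdot)-u(s,0)\eta_\xi$ is $H$-convex and vanishes at $0$. It is nonnegative near $0$ by part 2 of Lemma \ref{l:loc}. Therefore
\begin{equation}\label{e:eta}
u(s,\cdot)\ge u(s,0)\,\eta_\xi\quad\text{on $J$, for all $s\le\xi$.}
\end{equation}
Here $u(s,0)<0$. Taking $s=0$ shows that $\eta_\xi>0$. Taking $s\in(s_0,\xi)$ shows that $\eta_s\le\eta_\xi$ near $0$. This inequality extends to $J$, because $\eta_\xi-\eta_s$ is an element of $H$ that vanishes at $0$. So $\eta_\xi$ decreases to some $\eta\in H$ as $\xi\downarrow s_0$. Set $h_s=u(s,0)\eta$ for $s\le s_0$. This extension is continuous, and it satisfies \eqref{e:h} by \eqref{e:eta}.

\emph{Step 4: the representation.} Let $w(s,t)=h_s(t)$. By Step 2 and \eqref{e:h}, $w(0,t)<0<w(1,t)$. Take $t'=\bar t$ and $t''$ slightly above it. Then $w^{t'}=u^{t'}>u^{t''}\ge w^{t''}$, and elements of $H$ are determined by their values at $t'$ and $t''$. So Lemma \ref{l:nf} applies.

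The functions $\beta$ and $\beta b$ span $H$. Hence $b$ is strictly monotone, and it is increasing because $b(t')<b(t'')$. Define $e(s,b(t))=(u(s,t)-h_s(t))/\beta(t)$. Step 1, continuity, and \eqref{e:h} at $\bar t$ give (E$_1$). Step 2 and \eqref{e:h} give (E$_2$).

It remains to show that $c$ is increasing. Let $s<\xi$ be in $A^\circ(\bar t)$. Choose an interior $t\in J$ near $\bar t$ such that $s,\xi\in A^\circ(t)$ and $\xi\ne\hat x(t)$. For $t'$ as in part 2 of Lemma \ref{l:loc}, the inequality there reduces to
\[
\frac{b(t')-b(t)}{c(\xi)-b(t)}\,\big(c(s)-c(\xi)\big)\ge0.
\]
The fraction is negative, so $c(s)\le c(\xi)$. Finally, $c$ is continuous, and it is constant on $[0,s_0]$ when $\bar t=0$.

\subsection{Proof of Corollary \ref{c:1}}
If the primitive is essentially linear, the suprema agree by Theorem \ref{T:1}. For the converse, view the delegation mechanisms as a bounded convex subset of $L^2([0,1]^2)$. This set is closed. Indeed, a convergent sequence has a subsequence whose tests converge for almost all $t$. The limits are increasing and satisfy \eqref{e:IC} among these types. Each remaining type can be given his best test in the closure of this menu, with $\chi_0$ and $\chi_1$ added.

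So the set of delegation payoffs $(U,V)$ is convex and weakly compact in $L^2\times L^2$. If the primitive is not essentially linear, then, by Theorem \ref{T:1}, some persuasion payoff lies outside this set. It is strictly separated from the set by some $(\lambda,\mu)\in L^2\times L^2$. As payoffs are uniformly bounded, the weights can be taken continuous.

\subsection{Proof of Theorem \ref{T:2}}
A linear primitive is essentially linear under every $F$, so the three ``if'' statements follow from Theorem \ref{T:1}.

For the converses, note that $u^t$ and $u^{t'}$ are independent for distinct $t,t'\in J$, as they have different zeros. Thus, if all $u^t$, $t\in J$, lie in a two-dimensional space, then Lemma \ref{l:nf} gives $u=\alpha\beta(c-b)$. In this case, $b$ is strictly increasing, because $b(t)=c(\hat x(t))$ and $u(\hat x(t),t')<0$ for $t'>t$.

\emph{Part 1.} Fix $\delta>0$ and a compact interval $J'\subset J$. If $F$ puts nearly half of its mass close to each of $0$ and $1$, then $[\delta,1-\delta]\subset A(t)$ for all $t\in J'$. By Theorem \ref{T:1} and (E$_1$), $u$ has a representation with $e=0$ on $[\delta,1-\delta]\times J'$. So, on this rectangle, all $3\times3$ minors of $u$ vanish and
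\[
u(s,t)u(s',t')\ge u(s,t')u(s',t)\quad\text{for $s<s'$ and $t<t'$.}
\]
By continuity, both properties hold on $[0,1]\times J$. The first gives $u=\alpha\beta(c-b)$, and the second shows that $c$ is increasing. In any representation, $D^t$ is a pointwise limit of linear combinations of the functions $u^{t'}$. So (E$_4$) and continuity place every $v^t$ in the span of $\alpha$ and $\alpha c$.

\emph{Parts 2 and 3.} Let $z=\lambda u+\mu v$, where the constants are arbitrary in part 2 and $z=v$ in part 3. For all $F$ and $G$, the supremum of the expected $z$-payoff is no higher under persuasion than under delegation.

\emph{Step 1: discrete priors.} Let $F$ have finite support, and let $G$ have one or two atoms $t_i$, interior to $J$, with masses $g_i$. Consider a binary signal $q$ after which no $t_i$ is indifferent, and let the test $q_i$ describe the response of $t_i$. Then there are increasing tests $r_i$ that satisfy \eqref{e:IC} among the types $t_i$ and
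\begin{equation}\label{e:disc}
\sum\nolimits_ig_i\ip{z^{t_i}}{r_i-q_i}\ge0.
\end{equation}
To see this, extend $q$ continuously. Take priors $F_n\to F$ and $G_n\to G$ with positive densities and all but $1/n$ of their mass within $1/n$ of the atoms. The expected $z$-payoff of the signal converges to $\sum_ig_i\ip{z^{t_i}}{q_i}$. Take delegation mechanisms that do at least as well, up to $1/n$. Average them under $F_n\times G_n$ over the $1/n$-neighbourhood of each pair of atoms. By continuity of $u$ and $z$, any limit point of these averages gives the required $r_i$.

\emph{Step 2: linear dependence.} Let $t_1<t_2$ be interior to $J$, and let $s_1<\hat x(t_1)<\hat x(t_2)<s_3$. Suppose that $z^{t_1}$ and $z^{t_2}$ are positive on $[s_1,s_3]$. We show that $z^{t_2}$ is a linear combination of $u^{t_1}$ and $u^{t_2}$ on this interval.

Let $\rho_i=-u(s_1,t_i)/u(s_3,t_i)$, so that $0<\rho_1<\rho_2$. Fix $s_2\in(s_1,s_3)$, and let $F$ put masses proportional to $2$, $\varepsilon$, and $\rho_1+\rho_2$ on $s_1$, $s_2$, and $s_3$. For small $\varepsilon$, we have $\bar u(t_2)<0$. Consider the program
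\[
\max_q\ \ip{z^{t_2}}q\quad\text{subject to}\quad\ip{u^{t_2}}q\ge0\ \text{ and }\ \ip{u^{t_1}}{1-q}\ge0.
\]
For $\varepsilon=0$, the constraints read $2\rho_2q(s_1)\le(\rho_1+\rho_2)q(s_3)\le\rho_2-\rho_1+2\rho_1q(s_1)$. They can be satisfied strictly, and the unique solution is $q(s_1)=1/2$ and $q(s_3)=\rho_2/(\rho_1+\rho_2)$. So, for small $\varepsilon>0$, the constraints can be satisfied strictly, and every solution has $q(s_1),q(s_3)\in(0,1)$.

If $q$ satisfies the constraints strictly, then $q_1=1$ and $q_2=q$. As $z^{t_1}>0$, \eqref{e:disc} gives $\ip{z^{t_2}}{r_2-q}\ge0$, and it forces $r_1\to1$ as $g_2\to0$. By \eqref{e:IC}, a limit of $r_2$ is feasible in the program. It follows that the program has an increasing solution. All three coordinates of this solution lie in $(0,1)$. Hence $z^{t_2}$ is a linear combination of $u^{t_1}$ and $u^{t_2}$ on $\{s_1,s_2,s_3\}$. The coefficients are determined at $s_1$ and $s_3$, so they do not depend on $s_2$.

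\emph{Step 3: rank two.} Each interior point $t$ of $J$ has an open interval neighbourhood $I$ such that
\begin{equation}\label{e:span}
v^{t_2}\in\operatorname{span}\{u^{t_1},u^{t_2}\}\quad\text{for all $t_1<t_2$ in $I$.}
\end{equation}
In part 3, this is Step 2 with $s_1=0$ and $s_3=1$. In part 2, suppose that $v(\hat x(t),t)>0$, replacing $v$ with $-v$ if needed. For large $\kappa$, there are $I$ and $s'<s''$, with $\hat x(I)\subset(s',s'')$, such that $v-\kappa u>0$ on $[0,s'']\times I$ and $v+\kappa u>0$ on $[s',1]\times I$. Step 2 gives \eqref{e:span} on each of $[0,s'']$ and $[s',1]$. The coefficients agree, because $u^{t_1}$ and $u^{t_2}$ are independent on $[s',s'']$.

As $v^{t_2}$ is not proportional to $u^{t_2}$, \eqref{e:span} implies that $\operatorname{span}\{u^{t_2},v^{t_2}\}$ contains $u^{t_1}$ for all $t_1<t_2$ in $I$. So this two-dimensional space is locally constant in $t_2$, and hence constant. Thus $u=\alpha\beta(c-b)$, and each $v^t$ lies in the span of $\alpha$ and $\alpha c$.

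\emph{Step 4: monotonicity of $c$.} In part 3, $\hat x$ is an increasing map of $J$ onto $(0,1)$, so $c(\hat x(t))=b(t)$ shows that $c$ is increasing.

In part 2, suppose that $s<s'$ and $c(s)>c(s')$. Choose an interior $t\in J$ with $\hat x(t)\notin\{s,s'\}$. Both states lie on the same side of $\hat x(t)$, and by symmetry we may assume that they lie below it. Choose $\lambda$ and $\mu$ such that $z^t=\alpha$. Let $F$ have atoms at $s$, $s'$, and $1$, with $\ip{u^t}{q^*}=0$ for the test $q^*=(1,0,1)$.

Since $c(s')<c(s)<b(t)$, the test $q^*$ is the unique maximizer of $\ip\alpha q$ subject to $\ip{u^t}q\ge0$. It is a limit of tests with positive rent. So Step 1, with a single type, yields an increasing maximizer. But $q^*$ is not increasing, a contradiction.

\subsection{Proof of Proposition \ref{p:1}}
In any delegation problem, letting each type choose the better of his lotteries in two mechanisms gives a mechanism. So the set of interim payoffs $U$ is closed under pointwise maxima. We show that this fails in the persuasion problem.

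Let $q$ be the indicator of $[0.8,0.9]$. Let $U_1$ and $U_2$ be the interim payoffs of the binary signals $q$ and $\chi_{0.95}$. Suppose that a persuasion mechanism $(q^t)$ has $U=\max\{U_1,U_2\}$. Type $0.95$ gets his first best, so $q^{0.95}=\chi_{0.95}$. At $t=0.7$,
\[
\ip{u^t}q>0.015>\ip{u^t}{\chi_{0.95}}>0>\bar u(t).
\]
So $U(t)=\ip{u^t}q$ near $0.7$. By \eqref{e:IC}, the difference $\delta=q^{0.7}-q$ satisfies $\ip{u^t}\delta\le0$ near $0.7$, with equality at $0.7$.

Let $\rho(s)=1+(s-0.7)/2$. At $t=0.7$, the function $u^t$ and its first two derivatives in $t$ are $\rho^2-1$, $-\rho$, and $1/2$. Hence
\[
\ip{\rho^2-1}\delta=\ip\rho\delta=0\quad\text{and}\quad\ip1\delta\le0.
\]
The function $w=(\rho-1.05)(1.1-\rho)=-(\rho^2-1)+2.15\rho-2.155$ therefore satisfies $\ip w\delta\ge0$. But $w$ is positive on $(0.8,0.9)$ and negative outside $[0.8,0.9]$, so $q$ is the unique test that maximizes $\ip w\cdot$. Thus $q^{0.7}=q$. This contradicts $q^{0.7}\ge q^{0.95}$.

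\begin{thebibliography}{99}

\bibitem[Arieli et~al.(2023)]{ABSY}
Arieli, I., Y. Babichenko, R. Smorodinsky, and T. Yamashita (2023): ``Optimal Persuasion via Bi-Pooling,'' \emph{Theoretical Economics}, 18, 15--36.

\bibitem[Augias and Uhe(2025)]{AU}
Augias, V. and L. Uhe (2025): ``The Economics of Convex Function Intervals,'' arXiv:2510.20907.

\bibitem[Guo and Shmaya(2019)]{GS}
Guo, Y. and E. Shmaya (2019): ``The Interval Structure of Optimal Disclosure,'' \emph{Econometrica}, 87, 653--675.

\bibitem[Holmstr\"om(1984)]{H}
Holmstr\"om, B. (1984): ``On the Theory of Delegation,'' in \emph{Bayesian Models in Economic Theory}, ed. by M. Boyer and R. Kihlstrom, North-Holland.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E. and M. Gentzkow (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101, 2590--2615.

\bibitem[Kartik et~al.(2024)]{KLR}
Kartik, N., S. Lee, and D. Rappoport (2024): ``Single-Crossing Differences in Convex Environments,'' \emph{Review of Economic Studies}, 91, 2981--3012.

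\bibitem[Kleiner et~al.(2021)]{KMS}
Kleiner, A., B. Moldovanu, and P. Strack (2021): ``Extreme Points and Majorization: Economic Applications,'' \emph{Econometrica}, 89, 1557--1593.

\bibitem[Kolotilin et~al.(2023)]{KCW}
Kolotilin, A., R. Corrao, and A. Wolitzky (2023): ``Persuasion and Matching: Optimal Productive Transport,'' arXiv:2311.02889.

\bibitem[Kolotilin et~al.(2017)]{KMZL}
Kolotilin, A., T. Mylovanov, A. Zapechelnyuk, and M. Li (2017): ``Persuasion of a Privately Informed Receiver,'' \emph{Econometrica}, 85, 1949--1964.

\bibitem[Kolotilin and Zapechelnyuk(2019)]{KZ19}
Kolotilin, A. and A. Zapechelnyuk (2019): ``Persuasion Meets Delegation,'' arXiv:1902.02628.

\bibitem[Kolotilin and Zapechelnyuk(2025)]{KZ25}
Kolotilin, A. and A. Zapechelnyuk (2025): ``Persuasion Meets Delegation,'' \emph{Econometrica}, 93, 195--228.

\end{thebibliography}

\end{document}
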